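\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}
\newtheorem{cofibrancy}[subsection]{Cofibrancy Condition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\capO}{\mathcal{O}}
\newcommand{\capP}{\mathcal{P}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\AlgO}{{\Alg_{\capO}}}
\newcommand{\AlgJ}{{\Alg_J}}
\newcommand{\ModR}{{\mathsf{Mod}_{\capR}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\coAlgK}{{\mathsf{coAlg}_{\K}}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\id}{\mathrm{id}}
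\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocofib}{hocofib}
\DeclareMathOperator{\Map}{Map}

\title[Derived Koszul duality from a Hurewicz theorem]{Derived Koszul duality
from a Hurewicz theorem for split resolutions of structured ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\capO$ be a $(-1)$-connected operad, without $0$-ary operations, in
modules over a $(-1)$-connected commutative symmetric ring spectrum. Ching and
Harper proved that topological Quillen homology ($\TQ$-homology) identifies the
homotopy theory of $0$-connected $\capO$-algebras with that of $0$-connected
coalgebras over the Koszul dual comonad. We give a short proof of their theorem
in its original generality. The assertions about the derived unit and the
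derived counit are the two directions of one relative Hurewicz theorem, for
cosimplicial $\capO$-algebras with split $\TQ$-homology. That theorem follows
by inspecting the lowest homotopy group in a tower of spectra. The proof uses
no cubical diagrams, Blakers-Massey theorems, filtered algebras, or cooperads.
The same method gives strong convergence of the $\TQ$-completion spectral
sequence.
\end{abstract}

\maketitle

\section{Introduction}

A map of simply connected spaces is exactly as highly connected as the map it
induces on singular chains. This is one of the first things one learns about
passing from homotopy to homology. Rebuilding a homotopy type from its homology
and all of its co-operations looks like a much harder task. Our aim is to show
that, for structured ring spectra, one argument settles both kinds of question.
The outcome is a short proof of the derived Koszul duality theorem of
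Ching-Harper \cite{CH}, which is the $0$-connected case of a conjecture of
Francis-Gaitsgory \cite[3.4.5]{FG}.

\subsection{Topological Quillen homology}
The relevant homology theory is the derived functor of indecomposables.
Basterra \cite{Basterra} studied it for commutative ring spectra, and we use
the operadic version of Harper-Hess \cite{HH}.

\begin{assumption}
\label{assumption}
Throughout, $\capR$ is a $(-1)$-connected commutative monoid in symmetric
spectra \cite{HSS} and $(\ModR,\wedge,\capR)$ is its category of modules. We
fix an operad $\capO$ in $\ModR$ that has $\capO[0]=*$, has $(-1)$-connected
terms, and satisfies Cofibrancy Condition \ref{cofibrancy}. Modules and
algebras carry the positive flat stable model structures.
\end{assumption}

For $k\geq 1$, let $\tau_k\capO$ be the quotient operad of $\capO$ obtained by
replacing the terms of arity greater than $k$ with $*$. Factor
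$\capO\to\tau_1\capO$ as a cofibration of operads $\capO\to J$ followed by a
weak equivalence $J\to\tau_1\capO$. The first map gives a Quillen adjunction
\[
  Q\colon\AlgO\rightleftarrows\AlgJ\colon U,
  \qquad QX=J\circ_{\capO}(X),
\]
where $U$ restricts the action. The second map identifies the homotopy theory
of $J$-algebras with that of left $\capO[1]$-modules. The
\emph{$\TQ$-homology spectrum} of $X$ is the value $\LL Q(X)$ of the left
derived functor of $Q$.

\subsection{Hurewicz maps and the fundamental adjunction}
The unit $\eta\colon X\to UQX$ plays the part of the Hurewicz map. Let $\K=QU$
be the comonad of the adjunction and $\varepsilon$ its counit. A
$\K$-coalgebra $Y$, with coaction $m\colon Y\to\K Y$, has a cosimplicial cobar
construction
\[
  C(Y)^n=U\K^nY,\qquad n\geq 0,
\]
in $\AlgO$. Its cofaces are induced by $\eta$ and $m$, and its codegeneracies
by $\varepsilon$. We call $Y$ \emph{cofibrant} if it is so as a $J$-algebra.

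Each $QX$ is a $\K$-coalgebra with coaction $Q\eta$, and this gives the
\emph{fundamental adjunction}
\begin{equation}
\label{eq:fundamental}
  Q\colon\AlgO\rightleftarrows\coAlgK\colon\lim\nolimits_\Delta C.
\end{equation}
The Hurewicz map is a coaugmentation $X\to C(QX)$. For cofibrant $X$, the
homotopy limit $X^\wedge_{\TQ}=\holim_\Delta C(QX)$ is the
\emph{$\TQ$-completion} of $X$.

\subsection{The main result}
We shall prove the following theorem, which is the main theorem of \cite{CH}.
There are no finiteness hypotheses, and $\capO[1]$ need not be equivalent to
$\capR$.

\begin{thm}[Ching-Harper]
\label{MainTheorem}
Under Basic Assumption \ref{assumption}, the adjunction \eqref{eq:fundamental}
gives an equivalence between the homotopy theories of $0$-connected
$\capO$-algebras and $0$-connected cofibrant $\K$-coalgebras. That is:
\begin{itemize}
\item[(a)] For every $0$-connected cofibrant $\K$-coalgebra $Y$, the
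$\capO$-algebra $\holim_\Delta C(Y)$ is $0$-connected, and the derived counit
\[
  \LL Q\bigl(\holim_\Delta C(Y)\bigr)\longrightarrow Y
\]
is a weak equivalence of derived $\K$-coalgebras (Section \ref{sec:coalgebras}).
\item[(b)] For every $0$-connected $\capO$-algebra $X$, the $\K$-coalgebra
$\LL Q(X)$ is $0$-connected, and the derived unit
\[
  X\longrightarrow\holim_\Delta C(\LL Q(X))=X^\wedge_{\TQ}
\]
is a weak equivalence.
\end{itemize}
\end{thm}

Here is the idea. A map $u\colon X\to\holim_\Delta C(Y)$ has an adjoint
$f\colon\LL Q(X)\to Y$. The cofiber of $u$ is the limit of a tower whose first
layer is the cofiber of $f$ and whose $k$-th layer is the cofiber of a $k$-th
extended power of $f$. Between $0$-connected objects, the higher extended
powers raise the connectivity of a map. So the first layer cannot be cancelled,
and $u$ and $f$ are equally connected. Taking $f=\id$ proves (b), and taking
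$u=\id$ proves (a).

\begin{rem}[Earlier proofs]
The proof in \cite{CH} estimates the total fibers of coface and codegeneracy
cubes of every dimension, using multisimplicial bar constructions. It then
applies the higher dual Blakers-Massey theorem of \cite{CH_BM} to move $\LL Q$
past the partial totalizations. Heuts \cite[2.1]{Heuts} has since proved a much
broader duality theorem for operads whose unary term is the monoidal unit; he
uses it to disprove the general conjecture and to recover known cases. That
work rests on truncations of cooperads and a theory of divided power
coalgebras.

The closest method to ours, and the most economical earlier one that we know,
is that of Brantner-Mathew \cite{BM}; see also Brantner-Magidson-Nuiten
\cite[2.25]{BMN}. They prove comonadicity theorems for complete algebras under
finiteness conditions. Given a cosimplicial algebra with split cotangent fiber,
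they totalize its adic filtration as a filtered algebra and recognize the
associated graded as a free algebra. To finish, they lift the cotangent fiber
to filtered and to graded algebras, commute it with the associated graded, and
prove that its value on the totalization is complete.

We share their first step, but need it only for underlying modules. All the
remaining steps are replaced by the induction in the last paragraph of Section
\ref{sec:split}. In particular, we never apply $\LL Q$ to a filtration or to
the stages of a tower, so there is no multiplicative structure to track and no
limit to exchange with $\LL Q$ by hand.
\end{rem}

\begin{rem}[Sources of the ingredients]
The tower we use is the homotopy completion tower. Its layers and its
convergence are due to Harper-Hess \cite[1.12, 1.14]{HH}; see also Kuhn-Pereira
\cite{KP}. We reprove what we need of this in Section \ref{sec:tower}. Proving
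completeness by climbing a Taylor tower, with extra codegeneracies on each
layer, is an argument of Arone-Ching \cite{AC_chain, AC_classification}, and
our proof of (b) is an instance of it. For related comparisons of completions
with Taylor towers, see Arone-Kankaanrinta \cite{AK} and Schonsheck
\cite{Schonsheck}.

For constant cosimplicial objects, Theorem \ref{thm:hurewicz}(b) below is the
relative $\TQ$-Hurewicz theorem \cite[1.9(a)]{HH}, which was also obtained from
the completion tower. What we add is the observation that this Hurewicz theorem
extends to split resolutions, and that the extension contains Theorem
\ref{MainTheorem}(a).
\end{rem}

\subsection{Corollaries of the main result}
As in \cite{CH}, the main theorem classifies $0$-connected $\capO$-algebras,
and the maps between them, by their homology.

\begin{thm}[Classification theorem]
\label{thm:classification}
\leavevmode
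\begin{itemize}
\item[(a)] If $X,X'$ are cofibrant $\capO$-algebras and $X'$ is $0$-connected,
then $Q$ induces a weak equivalence
$\Map^h_{\AlgO}(X,X')\simeq\Map_{\coAlgK}(QX,QX')$ of derived mapping spaces.
\item[(b)] Up to weak equivalence, the $\TQ$-homology spectra of $0$-connected
$\capO$-algebras are exactly the $0$-connected cofibrant $\K$-coalgebras.
\end{itemize}
\end{thm}

The proof applies equally to coalgebras that are only homotopy coherent.

\begin{thm}[Comonadicity theorem]
\label{thm:comonadic}
The functor $\LL Q$, from the $\infty$-category of $0$-connected
$\capO$-algebras to that of $0$-connected $J$-algebras, is comonadic.
\end{thm}

It remains to state the point-set hypothesis on $\capO$. It is the one made in
\cite{CH, HH}, and it serves only to ensure that certain strict constructions
calculate derived ones.

\begin{cofibrancy}
\label{cofibrancy}
Every $\capO[r]$ is flat stable cofibrant in $\ModR$, and the unit
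$\capR\to\capO[1]$ is a flat stable cofibration (see \cite[7.7]{HH}).
\end{cofibrancy}

\subsection{Organization of the paper}
Section \ref{sec:outline} deduces Theorem \ref{MainTheorem} from two subsidiary
results. Section \ref{sec:background} collects the foundations that we quote.
The two subsidiary results are proved in Sections \ref{sec:tower} and
\ref{sec:split}, which completes the proof of the main theorem. Section
\ref{sec:proofs} treats the corollaries and the spectral sequence.

\section{Outline of the argument}
\label{sec:outline}

The proof has two ingredients: a tower that builds an $\capO$-algebra from
functors of its $\TQ$-homology, and a Hurewicz theorem deduced from that tower.
We state both, and then derive Theorem \ref{MainTheorem}.

\begin{rem}[Conventions]
A spectrum is \emph{$n$-connected} if its derived homotopy groups vanish in
degrees $\leq n$, and a map is \emph{$n$-connected} if its homotopy cofiber is.
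For algebras these terms refer to the underlying modules. All homotopy fibers
and cofibers are formed in $\ModR$; by stability, they commute with all
homotopy limits and colimits. Homotopy limits of algebras are calculated on
underlying modules. \emph{Realization} means homotopy colimit over
$\Delta^\op$.

Homotopical statements about diagrams and functors are made in the
$\infty$-categories presented by our model categories. A point-set functor that
preserves weak equivalences between cofibrant objects determines a functor in
this sense, by restriction to cofibrant objects, and likewise for natural
transformations.
\end{rem}

\subsection{A Hurewicz theorem for split resolutions}
The first ingredient is proved in Section \ref{sec:tower}.

\begin{prop}
\label{prop:tower}
There are functors $P_k\colon\AlgO\to\ModR$ and $D_k\colon\AlgJ\to\ModR$ for
$k\geq 1$, and a natural tower of $\capR$-modules
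\[
  X\to\cdots\to P_2X\to P_1X\to P_0X=*
\]
under each $\capO$-algebra $X$, with the following properties.
\begin{itemize}
\item[(a)] There are natural homotopy fiber sequences
\[
  D_k\LL Q(X)\to P_kX\to P_{k-1}X,
\]
and $D_1$ is equivalent to the forgetful functor.
\item[(b)] If $X$ is $0$-connected, then $\hofib(X\to P_kX)$ is $k$-connected.
In particular, $X\simeq\holim_kP_kX$, and $\LL Q(X)\simeq P_1X$ is
$0$-connected.
\item[(c)] If $Y$ is a $0$-connected $J$-algebra, then $D_kY$ is
$(k-1)$-connected. If $f$ is an $n$-connected map between $0$-connected
$J$-algebras, then $D_kf$ is $(n+k-1)$-connected.
\end{itemize}
\end{prop}

Recall that a cosimplicial object $W$ is \emph{split} if it admits a
coaugmentation $W^{-1}\to W$ with extra codegeneracies (the dual of
\cite[4.7.2.2]{HA}). In that case $W^{-1}$ is a retract of $W^0$, and
$W^{-1}\to\holim_\Delta W$ is a weak equivalence \cite[6.1.3.16]{HTT}. Any
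functor $G$ preserves splittings, so the canonical map
\begin{equation}
\label{eq:absolute}
  G(\holim_\Delta W)\longrightarrow\holim_\Delta G(W)
\end{equation}
is a weak equivalence whenever $W$ is split.

\begin{defn}
A cosimplicial $\capO$-algebra $Z$ is \emph{$\TQ$-split} if the cosimplicial
$J$-algebra $\LL Q(Z)$ is split.
\end{defn}

The second ingredient is proved in Section \ref{sec:split}.

\begin{thm}
\label{thm:hurewicz}
Let $Z$ be an objectwise $0$-connected, $\TQ$-split cosimplicial
$\capO$-algebra.
\begin{itemize}
\item[(a)] The $\capO$-algebra $\holim_\Delta Z$ is $0$-connected.
\item[(b)] Let $X\to Z$ be any coaugmentation by a $0$-connected
$\capO$-algebra, and let
\[
  u\colon X\to\holim_\Delta Z,\qquad
  f\colon\LL Q(X)\to\holim_\Delta\LL Q(Z)
\]
be the induced maps. For each $n\geq 0$, the map $u$ is $n$-connected if and
only if $f$ is. Hence $u$ is a weak equivalence if and only if $f$ is.
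\end{itemize}
\end{thm}

Cobar constructions satisfy the hypotheses of this theorem.

\begin{prop}
\label{prop:cobar}
Let $Y$ be a $0$-connected cofibrant $\K$-coalgebra. Then $C(Y)$ is objectwise
$0$-connected and $\TQ$-split, and the coaction induces a weak equivalence
\begin{equation}
\label{eq:coaction}
  Y\xrightarrow{\ \simeq\ }\holim_\Delta\LL Q(C(Y)).
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{prop:foundations}(c) identifies $\LL Q(C(Y))$ with
$QC(Y)=\K^{\bullet+1}Y$. This is split, with coaugmentation $m\colon Y\to\K Y$
and with extra codegeneracies given by applying $\varepsilon$ to the outermost
copy of $\K$. Since $\K^{n+1}Y\simeq\LL Q(U\K^nY)$, induction and Proposition
\ref{prop:tower}(b) show that every $\K^nY$ is $0$-connected.
\end{proof}

\subsection{Homotopical analysis of the derived unit map}
For the unit, we know $f$ and deduce $u$.

\begin{proof}[Proof of Theorem \ref{MainTheorem}(b)]
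We may take $X$ to be cofibrant. Then $Y=QX$ is a cofibrant $\K$-coalgebra, and
it is $0$-connected by Proposition \ref{prop:tower}(b). Apply Theorem
\ref{thm:hurewicz}(b) to the coaugmentation $\eta\colon X\to C(Y)$. Since
$Q\eta$ is the coaction of $Y$, the map $f$ is the weak equivalence
\eqref{eq:coaction}. So $u$, which is the derived unit, is a weak equivalence.
\end{proof}

\subsection{Homotopical analysis of the derived counit map}
For the counit, we know $u$ and deduce $f$.

\begin{proof}[Proof of Theorem \ref{MainTheorem}(a)]
Put $X=\holim_\Delta C(Y)$. It is $0$-connected by Proposition \ref{prop:cobar}
and Theorem \ref{thm:hurewicz}(a). Apply Theorem \ref{thm:hurewicz}(b) to the
limiting cone $X\to C(Y)$. Here $u$ is the identity, so $f$ is a weak
equivalence.

We must show that the map underlying the derived counit is a weak equivalence.
That map is adjoint to the projection $X\to UY$ (Section \ref{sec:coalgebras}),
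so it is the composite
\[
  \LL Q(X)\xrightarrow{\ f\ }\holim_\Delta\LL Q(C(Y))
  \xrightarrow{\ \pr\ }\K Y\xrightarrow{\ \varepsilon\ }Y,
\]
where $\pr$ projects to cosimplicial degree $0$. Precomposing
$\varepsilon\circ\pr$ with the weak equivalence \eqref{eq:coaction} gives
$\varepsilon m=\id$. Thus $\varepsilon\circ\pr$ is a weak equivalence, and so
is the whole composite.
\end{proof}

\subsection{Strong convergence of the homotopy spectral sequences}
The cubical method of \cite{CH} also yields numerical connectivity estimates
for the partial totalizations of $C(Y)$. We neither need nor reprove those. We
do recover their consequence for spectral sequences, in Section
\ref{sec:proofs}.

\begin{thm}
\label{thm:convergence}
For $Z$ as in Theorem \ref{thm:hurewicz}, the Bousfield-Kan spectral sequence
\[
  E^2_{-s,t}=\pi^s\pi_tZ\Longrightarrow\pi_{t-s}\holim_\Delta Z
\]
converges strongly: each bidegree stabilizes at a finite page, and $E^\infty$
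has finitely many nonzero terms in each total degree. In particular, taking
$Z=C(QX)$ for a $0$-connected cofibrant $\capO$-algebra $X$ gives a spectral
sequence converging strongly to $\pi_*X$.
\end{thm}

\section{Homotopy theory of $\capO$-algebras and $\K$-coalgebras}
\label{sec:background}

This section records the foundational results and definitions that we take from
the literature. None of the quoted results involves connectivity.

\begin{prop}
\label{prop:foundations}
Let $\capP$ be any operad in $\ModR$.
\begin{itemize}
\item[(a)] The category $\Alg_{\capP}$ is a simplicial model category, with
weak equivalences and fibrations created in $\ModR$. For a map of operads
$\capP\to\capP'$, the functor $\capP'\circ_{\capP}(-)$ and restriction form a
Quillen adjunction. It is a Quillen equivalence if the map is a weak
equivalence.
\item[(b)] The forgetful functor $\Alg_{\capP}\to\ModR$ preserves realizations.
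\item[(c)] If $Y$ is a cofibrant $J$-algebra and $n\geq 0$, then the natural
map $\LL Q(U\K^nY)\to Q(U\K^nY)$ is a weak equivalence.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is \cite[6.18, 7.15, 7.21]{HH}. Part (b) is \cite[1.6]{Harper_bar},
extended to $\capR$-modules in \cite[Section 7]{HH}. Part (c) is the
rigidification property for which $J$ was introduced. It follows from
\cite[5.49]{HH}, on preservation of cofibrant objects by $U$, because $Q$ is a
left Quillen functor.
\end{proof}

We need two standard consequences concerning free algebras. Write
$(-)_{h\Sigma_r}$ for the Borel construction $(E\Sigma_r)_+\wedge_{\Sigma_r}(-)$.

\begin{prop}
\label{prop:free}
\leavevmode
\begin{itemize}
\item[(a)] Let $V$ be a cofibrant $\capR$-module. The summands of the free
algebra
$\capO\circ(V)=\bigvee_{r\geq 1}\capO[r]\wedge_{\Sigma_r}V^{\wedge r}$
are homotopy orbits; i.e., each projection
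\[
  (\capO[r]\wedge V^{\wedge r})_{h\Sigma_r}\to
  \capO[r]\wedge_{\Sigma_r}V^{\wedge r}
\]
is a weak equivalence. If $V$ is $0$-connected, then the $r$-th summand is
$(r-1)$-connected.
\item[(b)] Every $\capO$-algebra $X$ is the realization of a simplicial
$\capO$-algebra whose terms are equivalent to free algebras on cofibrant
modules. If $X$ is $0$-connected, then these modules can be taken
$0$-connected.
\end{itemize}
\end{prop}

\begin{proof}
For (a), let $\capO'[r]=(E\Sigma_r)_+\wedge\capO[r]$ be the aritywise smash
product of $\capO$ with the Barratt-Eccles operad. The projection
$\capO'\to\capO$ is a weak equivalence. By Proposition
\ref{prop:foundations}(a), the unit $\capO'\circ(V)\to\capO\circ(V)$ at the
cofibrant algebra $\capO'\circ(V)$ is a weak equivalence. It is the wedge of
the displayed maps, so each of them is a weak equivalence. If $V$ is
$0$-connected, then $V^{\wedge r}$ is $(r-1)$-connected, and neither smashing
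with $\capO[r]$ nor taking homotopy orbits lowers connectivity.

For (b), let $T$ be the monad of the derived free-forgetful adjunction, and
take the bar resolution of $X$. Its $q$-th term is the derived free algebra on
$T^qX$, and its augmentation to $X$ is split on underlying modules. The
forgetful functor preserves realizations and detects weak equivalences, so the
realization is $X$. By (a), $T$ preserves $0$-connected modules.
\end{proof}

\subsection{Derived $\K$-coalgebra maps}
\label{sec:coalgebras}
We recall the definitions behind Theorem \ref{MainTheorem} from
\cite[Section 6]{CH}, where they are adapted from \cite{AC_classification}. For
cofibrant $\K$-coalgebras $Y'$ and $Y$, the space of \emph{derived
$\K$-coalgebra maps} is
\[
  \Map_{\coAlgK}(Y',Y)\simeq\holim_\Delta\Map^h_{\AlgJ}(Y',\K^\bullet Y).
\]
(The model used in \cite{CH} is a restricted totalization with fibrant
replacements inserted; only its homotopy type matters here.) The component in
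cosimplicial degree $0$ of such a map is its \emph{underlying map}. By
definition, a derived $\K$-coalgebra map is a \emph{weak equivalence} if its
underlying map is one.

For a cofibrant $\capO$-algebra $X$, applying the adjunction $(Q,U)$ in each
cosimplicial degree gives
\begin{equation}
\label{eq:derived_adjunction}
  \Map_{\coAlgK}(QX,Y)\simeq\Map^h_{\AlgO}\bigl(X,\holim_\Delta C(Y)\bigr).
\end{equation}
The \emph{derived unit} corresponds under this equivalence to the identity of
$QX$; it is induced by $\eta\colon X\to C(QX)$. The \emph{derived counit}
corresponds to the identity of $\holim_\Delta C(Y)$, after cofibrant
replacement of the source. Reading off degree $0$, its underlying map is
adjoint to the projection $\holim_\Delta C(Y)\to UY$.

\section{Homotopical analysis of the completion tower}
\label{sec:tower}

In this section we prove Proposition \ref{prop:tower}. Every functor involved
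preserves realizations, which reduces the claims about the tower to the case of
free algebras.

Put $A=\capO[1]$, so that $\tau_1\capO$-algebras are left $A$-modules. For a
cofibrant $J$-algebra $Y$, put $\overline Y=\tau_1\capO\circ_J(Y)$. This is a
cofibrant $A$-module, and $Y\to\overline Y$ is a weak equivalence by
Proposition \ref{prop:foundations}(a).

\begin{defn}
For a cofibrant $\capO$-algebra $X$, a cofibrant $J$-algebra $Y$, and
$k\geq 1$, define $\capR$-modules
\[
  P_kX=\tau_k\capO\circ_{\capO}(X),\qquad
  D_kY=\bigl(\capO[k]\wedge_{A^{\wedge k}}
  \overline Y{}^{\wedge k}\bigr)_{h\Sigma_k}.
\]
Set $\tau_0\capO=*$ and $P_0X=*$. The maps in the tower are induced by the
quotient maps $\capO\to\tau_k\capO\to\tau_{k-1}\capO$.
\end{defn}

The functor $P_k$ is a left Quillen functor followed by a forgetful functor. So
it preserves weak equivalences between cofibrant objects and, by Proposition
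\ref{prop:foundations}(b), it preserves realizations.

The smash products in $D_kY$ calculate derived smash products, since $A$ and
$\overline Y$ are flat over $\capR$ and $\overline Y{}^{\wedge k}$ is a
cofibrant $A^{\wedge k}$-module. So $D_k$ also preserves weak equivalences
between cofibrant objects. The $k$-th smash power preserves realizations,
because the diagonal $\Delta^\op\to(\Delta^\op)^k$ is homotopy cofinal. The
other operations defining $D_k$ preserve all homotopy colimits. Hence $D_k$ and
$D_k\LL Q$ preserve realizations.

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Consider (a). We have $D_1Y=\overline Y\simeq Y$. Let
$i_k\capO\subset\tau_k\capO$ be the part of arity $k$. It is the kernel of the
map of right $\capO$-modules $\tau_k\capO\to\tau_{k-1}\capO$. Inserting an
operation of arity at least $2$ raises arity, so the right action of $\capO$ on
$i_k\capO$ factors through $\tau_1\capO$. For cofibrant $X$, associativity of
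relative circle products therefore gives
\[
  i_k\capO\circ_{\capO}(X)\cong
  i_k\capO\circ_{\tau_1\capO}\bigl(\tau_1\capO\circ_{\capO}(X)\bigr)\cong
  \bigl(\capO[k]\wedge_{A^{\wedge k}}
  (\overline{QX})^{\wedge k}\bigr)_{\Sigma_k}.
\]
Projecting from homotopy orbits to orbits, and then using
$i_k\capO\subset\tau_k\capO$, we obtain natural maps
\begin{equation}
\label{eq:layer}
  D_kQX\longrightarrow P_kX\longrightarrow P_{k-1}X
\end{equation}
whose composite is strictly trivial. If $X=\capO\circ(V)$ with $V$ cofibrant,
then $\overline{QX}=A\wedge V$, and \eqref{eq:layer} becomes
\[
  (\capO[k]\wedge V^{\wedge k})_{h\Sigma_k}\longrightarrow
  \bigvee_{r\leq k}\capO[r]\wedge_{\Sigma_r}V^{\wedge r}\longrightarrow
  \bigvee_{r\leq k-1}\capO[r]\wedge_{\Sigma_r}V^{\wedge r}.
\]
This is a homotopy fiber sequence by Proposition \ref{prop:free}(a). So the
natural map $D_k\LL Q(X)\to\hofib(P_kX\to P_{k-1}X)$ is a weak equivalence on
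free algebras. Its source and target preserve realizations, so by Proposition
\ref{prop:free}(b) it is a weak equivalence for all $X$.

Consider (b). The functor $X\mapsto\hofib(X\to P_kX)$ preserves realizations.
Its value on the free algebra on a $0$-connected cofibrant module $V$ is
\[
  \bigvee_{r>k}\capO[r]\wedge_{\Sigma_r}V^{\wedge r},
\]
which is $k$-connected by Proposition \ref{prop:free}(a). A homotopy colimit of
$k$-connected modules is $k$-connected, so Proposition \ref{prop:free}(b) gives
the claim for every $0$-connected $X$. It follows that $\pi_iX\to\pi_iP_kX$ is
an isomorphism for $i\leq k$, which implies the remaining assertions of (b).

Consider (c). The operations $\capO[k]\wedge_{A^{\wedge k}}(-)$ and
$(-)_{h\Sigma_k}$ preserve cofiber sequences, and they do not lower
connectivity because $A$ and $\capO[k]$ are $(-1)$-connected. So it suffices to
estimate derived smash powers over $\capR$. Smashing with a $0$-connected
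module raises connectivity by at least one, so $Y^{\wedge k}$ is
$(k-1)$-connected. For $f\colon Y\to Y'$, changing one factor at a time writes
$f^{\wedge k}$ as a composite of $k$ maps with homotopy cofibers
\[
  (Y')^{\wedge a}\wedge\hocofib(f)\wedge Y^{\wedge b},\qquad a+b=k-1.
\]
Each of these is $(n+k-1)$-connected, and hence so is $f^{\wedge k}$.
\end{proof}

\section{Homotopical analysis of split resolutions}
\label{sec:split}

In this section we deduce Theorem \ref{thm:hurewicz} from Proposition
\ref{prop:tower} and one familiar fact about towers. The \emph{$k$-th layer} of
a tower $\{E_k\}$ is $\hofib(E_k\to E_{k-1})$.

\begin{prop}
\label{prop:milnor}
Let $\{E_k\}_{k\geq 0}$ be a tower of $\capR$-modules whose $k$-th layer is
$n$-connected for all $k>j$. Then $\holim_kE_k\to E_j$ has $n$-connected
homotopy fiber. In particular, it is an isomorphism on $\pi_i$ for $i\leq n$.
\end{prop}

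\begin{proof}
For $k>j$, the map $\pi_iE_k\to\pi_iE_{k-1}$ is bijective for $i\leq n$ and
surjective for $i=n+1$. So $\lim^1_k\pi_{i+1}E_k=0$ for $i\leq n$. By the
Milnor sequence, $\pi_i\holim_kE_k\to\pi_iE_j$ is bijective for $i\leq n$ and
surjective for $i=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurewicz}]
Put $Y=\holim_\Delta\LL Q(Z)$. It is a retract of $\LL Q(Z^0)$, so it is
$0$-connected. Consider the tower $T_k=\holim_\Delta P_kZ$, which has
$T_0\simeq *$. Homotopy limits commute with each other, so Proposition
\ref{prop:tower}(a),(b) gives
\begin{equation}
\label{eq:T}
\begin{aligned}
  \holim_kT_k&\simeq\holim_\Delta Z,\\
  \hofib(T_k\to T_{k-1})&\simeq\holim_\Delta D_k\LL Q(Z)\simeq D_kY.
\end{aligned}
\end{equation}
The last equivalence is \eqref{eq:absolute} for the split object $\LL Q(Z)$.
Every $D_kY$ is $0$-connected by Proposition \ref{prop:tower}(c), so part (a)
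follows from Proposition \ref{prop:milnor} with $j=0$.

Consider part (b). The coaugmentation induces a map of towers $P_kX\to T_k$. By
naturality of the identifications in \eqref{eq:T}, it is $u$ on homotopy limits
and $D_kf\colon D_k\LL Q(X)\to D_kY$ on $k$-th layers. Hence the tower
$E_k=\hocofib(P_kX\to T_k)$ has $k$-th layer $\hocofib(D_kf)$, and
\[
  \holim_kE_k\simeq\hocofib(u),\qquad E_1\simeq\hocofib(f).
\]

We now induct on $n$. Both $u$ and $f$ are $0$-connected, being maps between
$0$-connected objects. Assume the claim for $n$, and suppose that one of $u,f$
is $(n+1)$-connected. Then both are $n$-connected. By Proposition
\ref{prop:tower}(c), the layer $\hocofib(D_kf)$ is $(n+1)$-connected for every
$k\geq 2$. Proposition \ref{prop:milnor} with $j=1$ gives
\[
  \pi_{n+1}\hocofib(u)\cong\pi_{n+1}\hocofib(f).
\]
One of these groups vanishes, so both do, and both maps are $(n+1)$-connected.
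\end{proof}

\section{Proofs of the corollaries}
\label{sec:proofs}

The proof of Theorem \ref{MainTheorem} is now complete. It remains to establish
Theorems \ref{thm:classification}, \ref{thm:comonadic}, and
\ref{thm:convergence}.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Under \eqref{eq:derived_adjunction}, the map in (a) is composition with the
derived unit of $X'$, which is a weak equivalence by Theorem
\ref{MainTheorem}(b). For (b), the $\TQ$-homology spectrum of a $0$-connected
algebra is $0$-connected. Conversely, Theorem \ref{MainTheorem}(a) exhibits a
$0$-connected cofibrant $\K$-coalgebra $Y$ as the $\TQ$-homology spectrum of
the $0$-connected algebra $\holim_\Delta C(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comonadic}]
Both $\LL Q$ and $U$ preserve $0$-connected objects, so they restrict to an
adjunction. By the dual of the Barr-Beck-Lurie theorem \cite[4.7.3.5]{HA}, a
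left adjoint is comonadic if it detects equivalences and if every cosimplicial
object whose image is split has a limit that the functor preserves. The first
condition is Theorem \ref{thm:hurewicz}(b) for constant $Z$. The second follows
from Theorem \ref{thm:hurewicz}(a), together with Theorem \ref{thm:hurewicz}(b)
for the limiting cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
For a cosimplicial $\capR$-module $W$, put
\[
  F_nW=\hofib(\holim_\Delta W\to\holim_{\Delta^{\leq n}}W).
\]
If $W$ is split, then its tower of partial totalizations is pro-constant
\cite[Section 3]{Mathew}, so each tower $\{\pi_iF_nW\}_n$ is pro-zero. This
applies to $W=D_k\LL Q(Z)$. The functors $F_n$ preserve fiber sequences, so by
induction on $k$ the tower $\{\pi_iF_nP_kZ\}_n$ is pro-zero for all $i$ and $k$.

Fix $i$ and $n$, choose a positive integer $k>i+n$, and put
$G=\hofib(Z\to P_kZ)$. By \eqref{eq:T} and Propositions \ref{prop:tower}(c) and
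\ref{prop:milnor}, $\holim_\Delta G$ is $k$-connected. Since $G$ is objectwise
$k$-connected, $\holim_{\Delta^{\leq n}}G$ is $(k-n)$-connected. Thus
$\pi_iF_nG=0$, and $\pi_iF_nZ\to\pi_iF_nP_kZ$ is injective. Choose $n'\geq n$
such that $\pi_iF_{n'}P_kZ\to\pi_iF_nP_kZ$ is zero. Then
$\pi_iF_{n'}Z\to\pi_iF_nZ$ is zero as well.

So $\{\pi_iF_nZ\}_n$ is pro-zero for every $i$. Hence the tower
$\{\pi_i\holim_{\Delta^{\leq n}}Z\}_n$ is pro-isomorphic to the constant tower
on $\pi_i\holim_\Delta Z$. In particular, the images of its structure maps
stabilize at each stage, and the stable image is $\pi_i\holim_\Delta Z$ at all
sufficiently high stages. By the construction of the spectral sequence of a
tower \cite[IX.4, IX.5]{BK}, these two properties give the two assertions of
strong convergence.
\end{proof}

\end{document}
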